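\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\lb}{\overline l}
\newcommand{\one}{\mathbf 1}

\title{On the End of the Hard Region in Planted Locked Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planted locked occupation problems with constraints of size $K$. Their hard region was conjectured to end at the Kesten--Stigum threshold. We prove that, in a class containing every example for which this threshold was tabulated, it ends at average degree $K$ at the latest. This can be exponentially smaller than the conjectured value. For every factorized problem with a finite Kesten--Stigum threshold we also give a polynomial algorithm that finds a solution a factor $2\ln K+9$ above that threshold, and we show that local algorithms cannot improve the constant $2$.
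\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{PLANTED LOCKED PROBLEMS}{THE END OF THE HARD REGION}

A constraint satisfaction problem (CSP) asks for values of $N$ variables that obey $M$ given constraints. A simple way to produce a satisfiable instance is to fix an assignment and draw random constraints that agree with it. Such planted instances serve as benchmarks for solvers and as candidate one-way functions. Both uses require knowing at which densities of constraints a solution is hard to find.

The locked problems of Zdeborov\'a and M\'ezard \cite{ZM} are a natural place to ask this question, because their solutions are isolated and their phase diagram is simple. Zdeborov\'a and Krzakala \cite{ZK} analyzed their planted ensemble with the cavity method. They predicted that it is hard exactly when the average degree $\lb$ of a variable lies between a dynamical threshold $l_d$ and a spinodal point $l_l$, the Kesten--Stigum threshold. They also asked for an algorithm that provably works above $l_l$.

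In this paper we study the upper end of the hard region rigorously. For many locked problems it lies far below $l_l$. In general it exceeds $l_l$ by at most a logarithmic factor, and for local algorithms this factor does occur.

Sec.~\ref{sec:sum} describes the results and the earlier literature, and Sec.~\ref{sec:def} fixes the notation. In Sec.~\ref{sec:clean} we show that an approximation of the planted assignment suffices to find a solution. Secs.~\ref{sec:per} and \ref{sec:gen} contain the two algorithms, and Sec.~\ref{sec:low} the lower bound. Open questions are collected in Sec.~\ref{sec:con}.

\section{Main results and related works}
\label{sec:sum}

We treat occupation problems, where each constraint requires the sum of $K$ binary variables to lie in a set $A$. As in \cite{ZK}, the degrees are regular or truncated Poissonian. The spinodal point is the degree at which the signal-to-noise ratio $\theta$ of eq.~(\ref{theta}) equals one.

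\begin{itemize}
\item[(i)] {\bf Easy instances far below the spinodal point:} Call a problem {\it periodic} if all the allowed sums are congruent modulo a prime. Every problem in the tables of \cite{ZK} is periodic. We prove that periodic problems are solved in polynomial time on regular graphs of degree $L\ge K$ (Theorem~\ref{thm:reg}). The same holds on truncated Poissonian graphs with $\lb>K$, under a condition met by all the tabulated balanced problems with finite $l_l$ (Theorem~\ref{thm:poi}).

On regular graphs $l_l\ge K$, so this answers the algorithmic question of \cite{ZK} for all regular periodic problems. It also disproves the predicted location of the hard region, see Tab.~\ref{tab}. For $A=\{2,4,\dots,K-2\}$ the prediction is $l_l\sim 4^{K-2}/K$, while the instances are easy above $K$.

That Gaussian elimination beats message passing on parity checks is classical \cite{RWZ}, and Villani and Yang \cite{VY} recently applied it to planted hypergraph matchings. The problems in Tab.~\ref{tab} are not parity checks. They only imply linear equations, and we must show that in the planted ensemble these equations leave few candidates.

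\item[(ii)] {\bf A solver for every problem with a finite spinodal point:} Periodic or not, the problem is solved in polynomial time once $\theta\ge 2\ln K+9$ (Theorem~\ref{thm:gen}). In related models with independent constraints, detection \cite{LMR} and partial recovery \cite{SZ} are known for $\theta>1$. Exact solutions were obtained there with $O(N\log N)$ constraints \cite{FPV}, or at a sufficiently large constant density \cite{BQ}.

\item[(iii)] {\bf The factor $2\ln K$ is optimal for local algorithms:} We construct symmetric non-periodic locked problems on which all local algorithms misassign a positive fraction of the variables up to $\theta=(2-o(1))\ln K$ (Theorem~\ref{thm:low}). Ricci-Tersenghi, Semerjian and Zdeborov\'a \cite{RSZ} found by the cavity method that belief propagation (BP) can stop at partial recovery above $l_l$. In their example, $2$-in-$4$ SAT, this {\it hybrid-hard} phase is very narrow. Points (ii) and (iii) determine how wide it can be, to leading order in $K$.

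\item[(iv)] {\bf Satisfiable instances:} For regular periodic problems with $L\ge K$ we prove the equivalence of the planted and satisfiable ensembles conjectured in \cite{ZK}. Uniformly random satisfiable instances are solved there in expected polynomial time (Corollary~\ref{cor:sat}).
\end{itemize}

None of the proofs uses the cavity method. We prove no hardness result against general polynomial algorithms.

\begin{table}[!ht]
\caption{Regular planted problems. The satisfiability threshold $L_s$ and the predicted end $L_l$ of the hard region are from \cite{ZK}, except for the value $568$, which follows from Sec.~\ref{sec:ex}. Where $L_s=K$, no hard degree is left at or above $L_s$.}
\label{tab}
\begin{center}
\begin{tabular}{|l||c|c||c|}\hline
problem & $L_s$ & $L_l$ & provably easy for\\ \hline\hline
1-or-4-in-5 & 4 & 10 & $L\ge5$\\ \hline
1-or-3-in-5 & 5 & $>50$ & $L\ge5$\\ \hline
1-or-5-in-6 & 4 & 7 & $L\ge6$\\ \hline
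1-or-4-in-6 & 4 & 14 & $L\ge6$\\ \hline
1-or-3-in-6 & 6 & $>50$ & $L\ge6$\\ \hline
2-or-4-in-6 & 6 & 46 & $L\ge6$\\ \hline
3-or-5-in-8 & 7 & 29 & $L\ge8$\\ \hline
2-or-4-or-6-in-8 & 8 & 568 & $L\ge8$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Definitions and notations}
\label{sec:def}

All parameters are fixed as $N\to\infty$ and are known to the algorithms, which may be randomized. We write w.h.p.\ for ``with probability tending to one''. The letters $C$ and $\eta$ denote positive constants independent of $N$, which may change from line to line.

\begin{definition}
Let $K\ge3$, and let $A\subseteq\{1,\dots,K-1\}$ be non-empty and contain no two consecutive integers. An instance of the {\em locked occupation problem} $A$ is a factor graph with $N$ binary variables of degree at least two and $M$ constraints of degree $K$. A constraint is satisfied when the sum of its variables lies in $A$. The problem is {\em periodic} if all elements of $A$ are congruent to some $r$ modulo some prime $p$.
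\end{definition}

The degree distribution $Q$ is either regular, $Q(l)=\delta_{l,L}$ with $L\ge3$, or truncated Poissonian, $Q(l)\propto c^l/l!$ for $l\ge2$. Its mean is $\lb$. The excess degree has generating function $q(z)=\sum_l lQ(l)z^{l-1}/\lb$ and mean $\gamma=q'(1)$. In the regular case $q(z)=z^{L-1}$. In the Poissonian case $q(z)=(e^{cz}-1)/(e^c-1)$ and $\gamma=c/(1-e^{-c})\le c+1$. In both cases, for $0\le z\le1$,
\be
\gamma\ge\lb-1,\qquad \gamma\,q'(0)<1,\qquad q''(1)\le\gamma^2,\qquad q(z)\le e^{-(\gamma-1)(1-z)}. \label{facts}
\ee
The first bound is Jensen's inequality. The others are immediate for regular degrees. For Poissonian degrees they follow from $\gamma q'(0)=[c/(2\sinh\frac c2)]^2$, $q''(1)=c\gamma$ and $q(z)\le e^{-c(1-z)}$.

Let $\mu$ be a permutation-invariant law on the {\it patterns} $\sigma\in\{0,1\}^K$ whose sum is in $A$. Put $\rho=\mu(\sigma_1=1)$, $\rho_1=\rho$, $\rho_0=1-\rho$.

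\begin{definition}
In the {\em planted ensemble} each variable receives a value $x_i\sim{\rm Bernoulli}(\rho)$ and $l_i\sim Q$ legs carrying this value. Each constraint receives $K$ legs whose values form a pattern drawn from $\mu$. These {\em data} are conditioned on the two sides having equally many legs of each value. Legs of equal value are then matched uniformly at random, conditionally on there being no double edge.
\end{definition}

The ensembles of \cite{ZK} are obtained by taking for $\mu$ the law of a constraint at the uniform BP fixed point. For their balanced problems $A$ is symmetric under $r\mapsto K-r$ and $\mu$ is uniform on the allowed patterns.

We take $M=\lb N/K+O(1)$, along sizes for which the leg counts can agree. They then agree with probability $N^{-O(1)}$. So w.h.p.\ the data are {\it typical}: the empirical laws of the pairs $(x_i,l_i)$ and of the patterns are within $N^{-1/3}$ of their limits in total variation, and $\sum_ie^{l_i}\le CN$. In particular all degrees are $O(\ln N)$. We fix typical data from now on. As usual in configuration models, the matching has no double edge with probability bounded away from zero. We therefore drop this conditioning and count edges with multiplicity.

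Put $s(\alpha)=(\alpha-\rho)/\sqrt{\rho_0\rho_1}$ and $s_i=s(x_i)$, and define
\be
\lambda=\E_\mu[s(\sigma_1)s(\sigma_2)],\qquad \theta=\gamma(K-1)\lambda^2. \label{theta}
\ee
Then $\mu(\sigma_1=\alpha,\sigma_2=\beta)=\rho_\alpha\rho_\beta[1+\lambda s(\alpha)s(\beta)]$, and $\E[s(\sigma_2)\mid\sigma_1]=\lambda s(\sigma_1)$.

The spinodal point $l_l$ is given by $\theta=1$. It is infinite if $\lambda=0$. If $\lambda>0$, then $\gamma(K-1)\lambda$ reaches one before $\theta$ does. The uniform BP fixed point is then unstable to a uniform perturbation, and the problem leaves the factorized class of \cite{ZK}. The case of a finite spinodal point is thus $\lambda<0$. As the variance of $\sum_j\sigma_j$ is non-negative, $\lambda\ge-1/(K-1)$, and so
\be
\gamma\ge\theta\,(K-1)\qquad\mbox{when }\lambda<0. \label{gam}
\ee
On regular graphs this gives $l_l\ge K$, with equality for $R$-in-$K$ SAT.

The {\it broadcast tree} has a root variable with a ${\rm Bernoulli}(\rho)$ value and degree drawn from $Q$. Each constraint gives values to its $K-1$ children according to $\mu$ conditioned on the value of its parent. Each non-root variable has a number of child constraints with generating function $q$. Depth is counted in generations of variables.

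\begin{lemma}\label{lem:local}
Let $\ell=O(\ln\ln N)$. The depth-$\ell$ neighborhoods of two independent uniform variables, with their values, can be coupled to two independent broadcast trees with failure probability $N^{-1/3+o(1)}$. Hence, for any function of the neighborhood bounded by $N^{o(1)}$, its average over the variables is w.h.p.\ within $o(1)$ of its expectation on the tree. The same holds if the constraints carry independent marks.
\end{lemma}
\begin{proof}
The neighborhoods have $N^{o(1)}$ legs. Reveal their partners one at a time. By typicality, the law of each new degree or pattern is within $O(N^{-1/3}\ln N)$ of its law on the tree. Each step meets an already explored vertex with probability $N^{-1+o(1)}$. This gives the coupling, and Chebyshev's inequality gives the statement on averages.
\end{proof}

\section{From approximate to exact solutions}
\label{sec:clean}

We erase a small set of variables that contains all the errors, and then restore it using the locked property. The strategy comes from the decoding of expander codes \cite{Vid}. Here it has to cope with variables of degree two and three.

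\begin{proposition}\label{prop:clean}
Suppose $\gamma\ge K-1$. There are $\delta_0>0$ and a polynomial algorithm such that w.h.p.\ the following holds. Given any $\hat x$ within Hamming distance $\delta_0N$ of $x$, the algorithm returns a satisfying assignment.
\end{proposition}
\begin{proof}
{\it Blocks.} View each variable of degree two as an edge between constraints, and call the connected components {\it blocks}. Let $\Gamma$ be the bipartite multigraph between the blocks and the variables of degree at least three. Values on the legs of a block {\it satisfy} it if they extend to its internal variables so that all its constraints hold.

A block without cycles is locked: two satisfying sets of values cannot differ on exactly one leg. Otherwise the internal variables on which the two extensions differ would form a non-empty forest whose only possible leaf is the constraint carrying that leg.

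The exploration of a block is dominated by a branching process with ${\rm Bin}(K-1,q'(0)+o(1))$ children per non-root vertex. It is subcritical by (\ref{facts}). The block of a given constraint therefore has size $k$ with probability at most $Ce^{-\eta k}$, and has size $k$ and a cycle with probability at most $Ck^2e^{-\eta k}/N$. It follows that w.h.p.
\be
\sum_{v\in\Gamma}e^{\eta\deg v}\le CN. \label{expmom}
\ee
Indeed, Lemma~\ref{lem:local} controls the blocks of size at most $k_0$, and the expected contribution of the others is an arbitrarily small multiple of $N$ when $k_0$ is large. Also, w.h.p.\ all blocks have size $O(\ln N)$, so each can be searched exhaustively. Given the blocks, the remaining legs, $\Theta(N)$ of each value, are matched uniformly.

Call a variable of $\Gamma$ {\it exceptional} if it is adjacent to a block with a cycle or lies on a double edge of $\Gamma$. The estimates above bound the expected number of these by a constant, so w.h.p.\ there are at most $\ln N$. By trying all their values we may assume that $\hat x=x$ on them.

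{\it Sparsity.} There is $\delta_1>0$ such that w.h.p.
\be
\mbox{any $v\le\delta_1N$ vertices of $\Gamma$ span at most $\tfrac{26}{25}v$ edges.} \label{sparse}
\ee
By (\ref{expmom}) and Jensen's inequality, $v\le N/2$ vertices carry at most $D_v=Cv\ln(N/v)$ legs. They span $k=\lfloor\frac{26}{25}v\rfloor+1$ or more edges with probability at most $\binom{D_v}{k}(CD_v/N)^k$. A union bound over the $(CN/v)^v$ sets gives $[C(v/N)^{1/25}\ln^3(N/v)]^v$. The sum of this over $v\le\delta_1N$ is $o(1)$ for small $\delta_1$.

We choose $\delta_0$ so small that all the sets below have at most $\delta_1N$ vertices. The bound $D_v$ makes this possible.

{\it Covering the errors.} Let $E$ be the set of variables of $\Gamma$ where $\hat x\ne x$, and $U_0$ the set of blocks violated by $\hat x$. Every block of $U_0$ is adjacent to $E$. Start from $U=U_0$. While there is a path of length between $2$ and $8$ with both ends in $U$ (possibly equal) and interior outside $U$, add its interior to $U$. After $t$ steps $|U|\le|U_0|+7t$, and $U$ spans at least $|U|-|U_0|+t$ edges. By (\ref{sparse}) the process stops with $t\le2|U_0|$.

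We claim that $E\subseteq U$ at the end. If not, consider the subgraph induced by $E\setminus U$ and by its neighbors outside $U$. Take a connected component, with $v$ vertices and $k$ edges. It has no exceptional variable, hence no double edge and no block with a cycle. Each of its vertices has at most one edge to $U$. Call a vertex {\it attached} if it has one, and let $a$ be the number of attached vertices.

Each block of the component is satisfied by both $x$ and $\hat x$, so it has at least two legs in $E$. Within the component, variables thus have degree at least three and blocks at least two, less one if they are attached. Counting edges from each side gives $k/3+k/2\ge v-a/2$.

Moreover $a\le v/4$. If $a\ge2$, the attached vertices are at distance at least $7$ from each other, so the balls of radius $3$ around them are disjoint and have at least four vertices each. If $a\le1$, the degree bounds force $v\ge4$. Hence $k\ge\frac{21}{20}v$, contradicting (\ref{sparse}).

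{\it Restoring.} Erase the non-exceptional variables of $U$. All other variables of $\Gamma$ now carry their planted values. If a block has exactly one leg on an erased variable, the block is locked and determines that value. Repeat this step. If it got stuck, the erased variables and their neighbors would span a subgraph with $k/3+k/2\ge v$, again contradicting (\ref{sparse}). So $x$ is recovered on all variables of degree at least three. Each block is then completed by exhaustive search.
\end{proof}

Since solutions can be verified, it suffices from now on to produce a polynomial list of candidates, one of which is within $\delta_0N$ of $x$.

\section{Easy instances below the spinodal point}
\label{sec:per}

In this section the problem is periodic. Let $H$ be the $M\times N$ incidence matrix of the factor graph over $\F_p$. Every solution satisfies $Hy=r\one$, and hence lies in one coset of $\ker H$. For $\lb<K$ this coset is exponentially large. We show that it reveals a solution above $K$.

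\subsection{Regular graphs}

\begin{theorem}\label{thm:reg}
For a periodic problem on the $L$-regular planted ensemble with $L\ge K$, all solutions can be listed in expected polynomial time.
\end{theorem}
\begin{proof}
We compute the coset by Gaussian elimination and test its elements. It suffices to show that for arbitrary data, typical or not,
\be
\E|\ker H|\le(LN+1)^{4p}. \label{ker}
\ee
Excluding double edges costs a constant factor uniformly in the data, because degrees are bounded and each value has at least $M$ legs. The count below is in the spirit of those for unplanted regular matrices \cite{Gal,Huang}.

For $y\in\F_p^N$ let $N_{\alpha z}$ be the number of $i$ with $x_i=\alpha$ and $y_i=z$, and let $N_\alpha=\sum_zN_{\alpha z}$. There are at most $(N+1)^{2p}$ such arrays. Fix one, and put
\[
h=-\frac1N\sum_{\alpha,z}N_{\alpha z}\ln\frac{N_{\alpha z}}{N_\alpha}\ge0 .
\]
At most $e^{Nh}$ vectors $y$ have this array. Through the matching, each of them labels the legs of the constraints by elements of $\F_p$. This labeling is uniform among those in which $LN_{\alpha z}$ legs of value $\alpha$ have label $z$. By the standard bound on multinomial coefficients there are at least $(LN+1)^{-2p}e^{LNh}$ such labelings.

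Call one of them good if its labels sum to zero in every constraint. Let $(Y_{aj})$ be a uniformly chosen good labeling, and let $S$ denote Shannon entropy. Any $K-1$ labels of a constraint determine the last one. Averaging over the omitted leg gives $S(Y_{a1},\dots,Y_{aK})\le\frac{K-1}K\sum_jS(Y_{aj})$. Concavity of $S$, applied to the legs of each value, gives $\sum_{a,j}S(Y_{aj})\le LNh$. So there are at most $e^{(1-1/K)LNh}$ good labelings.

The array thus contributes at most $(LN+1)^{2p}e^{Nh(1-L/K)}$ to $\E|\ker H|$. For $L\ge K$ this proves (\ref{ker}).
\end{proof}

Let $\Pb$ be the uniform law on $L$-regular instances and ${\cal N}_G$ the number of solutions of $G$. Let $\Pb_{\rm sat}$ be $\Pb$ conditioned on ${\cal N}_G>0$. Let $\Pb_{\rm pl}(G)={\cal N}_G\Pb(G)/\E{\cal N}_G$, the form in which \cite{ZK} compare the planted ensemble with the random one.

\begin{corollary}\label{cor:sat}
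For a periodic problem with $L\ge K$, an event has exponentially small probability under $\Pb_{\rm sat}$ if and only if it does under $\Pb_{\rm pl}$. Under $\Pb_{\rm sat}$ all solutions can be listed in expected polynomial time.
\end{corollary}
\begin{proof}
The law $\Pb_{\rm pl}$ is a mixture of planted ensembles with fixed data, so $\E_{\rm pl}{\cal N}_G\le\E_{\rm pl}|\ker H|\le N^C$. By Jensen's inequality,
\[
1\ge\frac{\Pb({\cal N}_G>0)}{\E{\cal N}_G}=\E_{\rm pl}\frac1{{\cal N}_G}\ge N^{-C}.
\]
Hence $N^{-C}\Pb_{\rm sat}(G)\le\Pb_{\rm pl}(G)\le{\cal N}_G\Pb_{\rm sat}(G)$. The left inequality gives one implication and the running time. The right one gives $\Pb_{\rm pl}({\cal E})\le N^Ce^{-\epsilon N}+e^{\epsilon N}\Pb_{\rm sat}({\cal E})$ for every event $\cal E$ and every $\epsilon>0$, and so the other implication.
\end{proof}

\subsection{Truncated Poissonian graphs}

With unequal degrees we compare the planted matrix with an unplanted one. The comparison needs
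\be
\E_\mu\prod_{j=1}^Kz_{\sigma_j}\le(\rho_0z_0+\rho_1z_1)^K\qquad\mbox{for all }z_0,z_1\ge0. \label{bal}
\ee
For symmetric $A$ and uniform $\mu$ this says that $f_A(t)=\Pb({\rm Bin}(K,t)\in A)$ is maximal at $t=1/2$. It is a weak form of the balance condition of \cite{CKPZ}.

\begin{theorem}\label{thm:poi}
Consider a periodic problem on the truncated Poissonian planted ensemble. If (\ref{bal}) holds and $\lb>K$, then a polynomial algorithm finds a solution w.h.p.
\end{theorem}

We use the following case of a known rank formula.

\begin{theorem}[Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}]\label{thm:rank}
Take a uniformly random factor graph with constraints of degree $K$, whose variable degrees are drawn from a law with generating function $g$ and finite third moment. Over any field, the nullity of its incidence matrix divided by $N$ converges in probability to
\[
\max_{0\le z\le1}\Big\{g(1-z^{K-1})-\frac{g'(1)}K\big[1-Kz^{K-1}+(K-1)z^K\big]\Big\}.
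\]
\end{theorem}

Let $H_\epsilon$ be obtained from $H$ by deleting each row independently with probability $\epsilon>0$. With $g(z)=\sum_lQ(l)z^l$, put
\[
\Phi_\epsilon(z)=g\big(1-(1-\epsilon)z^{K-1}\big)-\frac{(1-\epsilon)\lb}K\big[1-Kz^{K-1}+(K-1)z^K\big].
\]

\begin{lemma}\label{lem:rank}
Under (\ref{bal}), the nullity of $H_\epsilon$ is w.h.p.\ at most $N\max_z\Phi_\epsilon(z)+o(N)$.
\end{lemma}
\begin{proof}
We combine interpolation with prescribed degrees \cite{Salez} and the pinning of a few variables \cite{Mon,CEGHR}.

A list of patterns defines a random matrix: attach its legs to distinct, uniformly chosen variable legs of the right values. Removing a pattern removes a row and leaves the law of the other rows unchanged. So two lists that differ in $o(N)$ patterns, up to order, give expected nullities within $o(N)$. Exchanging two legs changes the rank by at most two, so by Azuma's inequality the nullity is w.h.p.\ within $o(N)$ of its mean.

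We may therefore study the expected nullity for $m=\lfloor(1-\epsilon)M\rfloor$ independent patterns of law $\mu$. Let $\mu_0$ be the law of $K$ independent ${\rm Bernoulli}(\rho)$ bits. If each pattern has law $\mu$ or $\mu_0$, then $\Theta(N)$ legs of each value remain free, except on an event of exponentially small probability that we ignore.

Suppose first that all patterns have law $\mu_0$. Attaching $m$ constraints with no regard to the values also produces a list with empirical law $\mu_0+o(1)$, so the two expected nullities agree up to $o(N)$. In this unplanted matrix the degrees have limiting generating function $g(\epsilon+(1-\epsilon)z)$. Neither changing $o(N)$ legs nor excluding double edges affects the limit. Theorem~\ref{thm:rank} thus gives expected nullity $N\max\Phi_\epsilon+o(N)$.

Now append $t$ rows $e_i$, the {\it pins}, with independent uniform indices $i$. Here $t$ is uniform in $\{0,\dots,T-1\}$ and $T=\lceil\sqrt N\rceil$. This changes the nullity by at most $T$. It remains to show that, with the pins present, changing the law of one pattern from $\mu_0$ to $\mu$ raises the expected nullity by at most $o(1)$, uniformly.

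Consider the matrix formed by the pins and the other $m-1$ constraints. Call $i$ {\it frozen} if $e_i$ is in its row space. Call $(i_1,\dots,i_K)$ {\it degenerate} if $\sum_je_{i_j}$ is in the row space although some $i_j$ is not frozen. In that case $i_j$ becomes frozen when the other $K-1$ indices are pinned. Let $\Delta_t$ be the probability that a uniform index is not frozen after $t$ pins. A uniform tuple is then degenerate with probability at most
\[
\frac KT\sum_{t<T}(\Delta_t-\Delta_{t+K-1})\le\frac{K^2}T .
\]
The last constraint selects any given tuple with probability $O((\ln N/N)^K)$. So its tuple is degenerate with probability $O(\ln^KN/T)=o(1)$.

Apart from this event, the last row lowers the nullity by one unless all its variables are frozen. Let $z_\alpha$ be the fraction of the free legs of value $\alpha$ that belong to frozen variables. All $K$ variables are frozen with probability $\E\prod_jz_{\sigma_j}+o(1)$. By (\ref{bal}) this expectation is no larger under $\mu$ than under $\mu_0$.
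\end{proof}

\begin{proof}[of Theorem \ref{thm:poi}]
We first show that $\max\Phi_\epsilon=o(\epsilon)$ as $\epsilon\to0$. We have
\[
\Phi_0'(z)=\lb(K-1)z^{K-2}\Big[\frac{1-e^{-cz^{K-1}}}{1-e^{-c}}-z\Big].
\]
The bracket vanishes at $0$ and $1$, and is first convex and then concave. Once positive, it therefore stays positive until $z=1$. So $\Phi_0$ first decreases and then increases. As $\Phi_0(0)=1-\lb/K<0$ and $\Phi_0(1)=0$, its only maximizer is $z=1$. The maximizers of $\Phi_\epsilon$ thus tend to $1$. Since $\Phi_0\le0$, and $\partial_\epsilon\Phi_\epsilon(z)$ equals $g'(0)=0$ at $(\epsilon,z)=(0,1)$, the claim follows from the mean value theorem.

Let $V=\{y:Hy\in\F_p\one\}$, and define $V_\epsilon\supseteq V$ in the same way from $H_\epsilon$. The dimension of $V_\epsilon$ exceeds the nullity of $H_\epsilon$ by at most one. Fix a small $\delta>0$. Call $y$ {\it far} if there is a value $\alpha$ such that, for every $z\in\F_p$, more than $\delta N$ variables have $x_i=\alpha$ and $y_i\ne z$. We show that w.h.p.\ $V$ contains no far vector.

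Call $y$ {\it spread} if there is $\alpha$ such that, for every $z$, at least $\epsilon\delta N$ of the variable legs freed by the deletion have value $\alpha$ and label $y_i\ne z$. If $V$ contains a far vector, choose one before deleting the rows. By Hoeffding's inequality it is w.h.p.\ spread. So it suffices to exclude spread vectors from $V$.

Condition on the retained constraints and their edges. This fixes $V_\epsilon$ and which vectors are spread. Take a spread $y\in V_\epsilon$, with its value $\alpha$. Attach the deleted constraints one at a time, leaving a leg of value $\alpha$ for last in each. Such a leg exists because $0,K\notin A$. For $y$ to lie in $V$, this last leg must receive one prescribed label.

During the first $\epsilon\delta N/(2K)$ steps, at least $\epsilon\delta N/2$ free legs of value $\alpha$ have a different label. W.h.p.\ at most $2\epsilon\lb N$ legs are free in total. Hence $y\in V$ has conditional probability at most $\exp[-\epsilon\delta^2N/(9K\lb)]$. By Lemma~\ref{lem:rank}, $|V_\epsilon|\le e^{o(\epsilon)N+o(N)}$ w.h.p. The union bound therefore succeeds for a small fixed $\epsilon$.

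Thus every $y\in V$ is within distance $2\delta N$ of a vector $a\one+bx$ with $a,b\in\F_p$. If $6\delta<\min(\rho_0,\rho_1)$, the pair $(a,b)$ is unique and additive in $y$. Since $x\in V$ has $b=1$, every basis of $V$ contains a vector with $b\ne0$. The indicator of one of its $p$ level sets is within $2\delta N$ of $x$. Take $2\delta\le\delta_0$, compute a basis of $V$, and apply Proposition~\ref{prop:clean} to all these indicators. Its hypothesis holds because $\gamma\ge\lb-1>K-1$.
\end{proof}

\subsection{Examples}
\label{sec:ex}

Put $u=t(1-t)\le1/4$. For $R$-in-$2R$ SAT $f_A$ is proportional to $u^R$, and for 3-or-5-in-8 SAT to $u^3(1-2u)$. Both increase with $u$, so (\ref{bal}) holds.

For even $K\ge4$ and $A=\{2,4,\dots,K-2\}$, put $v=1-2t$. Then
\[
f_A(\tfrac12)-f_A(t)=2^{1-K}\sum_{j\ge2\ {\rm even}}\binom Kjv^j-\frac{v^K}2\ge\Big(\frac12-2^{1-K}\Big)v^K\ge0,
\]
so (\ref{bal}) holds again. The product $s(\sigma_1)s(\sigma_2)$ sums to zero over all even patterns, and equals one on the two excluded ones. Hence $\lambda=-1/(2^{K-2}-1)$, and the spinodal point is at $\gamma=(2^{K-2}-1)^2/(K-1)$. These cases cover all the balanced problems listed in \cite{ZK} with finite $l_l$.

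\section{A solver for general locked problems}
\label{sec:gen}

\begin{theorem}\label{thm:gen}
Consider any locked occupation problem on the regular or truncated Poissonian planted ensemble. If $\lambda<0$ and $\theta\ge2\ln K+9$, then a polynomial algorithm finds a solution w.h.p.
\end{theorem}

The algorithm computes a weak estimate of $x$, amplifies it by BP, and applies Proposition~\ref{prop:clean}. Amplifying a weak estimate by BP is the scheme of \cite{MNS}.

\subsection{Reconstruction on trees}

Give each variable at depth $t$ of the broadcast tree a {\it hint}. This is a bit equal to $1$ with probability $\pi_\alpha$ when the variable has value $\alpha$, independently of everything else. This is the setting of robust reconstruction \cite{JM}.

\begin{lemma}\label{lem:tree}
Let $\lambda<0$, $\theta\ge2\ln K+9$ and $\eta>0$. The optimal error probability in guessing the root from the tree and the hints tends to zero as $t\to\infty$, uniformly over $|\pi_1-\pi_0|\ge\eta$.
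\end{lemma}
\begin{proof}
Consider a non-root variable $t$ generations above the hints. Let $P_0,P_1$ be the laws of what is observed below it, given its value. As in coding theory \cite{RU}, we follow the Bhattacharyya coefficient $B_t=\sum\sqrt{P_0P_1}$. Let $\hat B_t$ be the same coefficient for a single constraint whose children are such variables, given the value of its parent. Then $B_{t+1}=q(\hat B_t)$, and the error at a root $t+1$ generations above the hints is at most $\hat B_t$.

{\it A linear estimator.} We build an estimator $\hat s$ with $\E[\hat s\mid x]=s(x)$ and second moment $m_t$. At $t=0$ an affine function of the hint does this, with $m_0$ bounded in terms of $\eta$ and $\rho$. For a constraint, let $T$ be the sum of $\hat s$ over its children, and let $x$ be the value of its parent. Then
\[
\E[T\mid x]=(K-1)\lambda\,s(x),\qquad \E T^2=(K-1)[m_t+(K-2)\lambda]\le(K-1)m_t.
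\]
For a variable, let $\hat s$ be the sum of $T$ over its child constraints, divided by $\gamma(K-1)\lambda$. By (\ref{facts}),
\[
m_{t+1}\le q''(1)/\gamma^2+m_t/\theta\le1+m_t/\theta .
\]
The fixed point of the right side is $\theta/(\theta-1)$. So $\theta/m_t\ge\theta-2$ after a bounded number of steps.

{\it From the variance to the overlap.} Let a statistic $T$ have means $a_0,a_1$ and standard deviations $b_0,b_1$ under two laws with coefficient $B$. Then (see \cite{Nis})
\be
|a_1-a_0|\,B\le(b_0+b_1)\sqrt{1-B^2}. \label{hel}
\ee
Indeed, with $f_\alpha=\sqrt{P_\alpha}$ we have $(a_1-a_0)B=\langle(T-a_0)f_0,f_1\rangle-\langle f_0,(T-a_1)f_1\rangle$. The vector $(T-a_\alpha)f_\alpha$ has norm $b_\alpha$ and is orthogonal to $f_\alpha$, which gives (\ref{hel}).

For our statistic, $(a_1-a_0)^2=(K-1)^2\lambda^2/(\rho_0\rho_1)$. By the Cauchy--Schwarz inequality,
\[
(b_0+b_1)^2\le\frac{\rho_0b_0^2+\rho_1b_1^2}{\rho_0\rho_1}\le\frac{(K-1)m_t}{\rho_0\rho_1}.
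\]
So $\hat B_t\le(1+u)^{-1/2}$ with $u=(\theta-2)/\gamma$, and $u\le1/(K-1)$ by (\ref{gam}). Using $1-(1+u)^{-1/2}\ge\frac u2(1-\frac34u)$ and (\ref{facts}),
\[
-\ln B_{t+1}\ge\frac{\theta-2}2\Big(1-\frac3{4(K-1)}\Big)-\frac14\ge\ln K+\frac{13}4-\frac{3(\ln K+7/2)}{4(K-1)}.
\]
The last fraction decreases with $K$ and is below $7/4$ at $K=3$. Hence $B_{t+1}\le1/(4K)$.

{\it The locked property.} Let $\tau,\tau'$ range over the values of the $K-1$ children, and let $|\tau-\tau'|$ be their Hamming distance. Subadditivity of the square root gives
\[
\hat B_t\le\sum_{\tau,\tau'}\sqrt{\mu(\tau\mid0)\,\mu(\tau'\mid1)}\;B_t^{|\tau-\tau'|}.
\]
The terms with $\tau=\tau'$ vanish because the constraint is locked. Bounding each geometric mean by the arithmetic mean, we get $\hat B_t\le(1+B_t)^{K-1}-1$.

If $B_t\le1/(4K)$, then $\hat B_t\le2KB_t\le1/2$. As $q$ is convex and $q(0)=0$, this yields $B_{t+1}\le4Kq(\frac12)B_t$. By (\ref{facts}) and (\ref{gam}), $4Kq(\frac12)\le4Ke^{-5(K-1)}<\frac12$. So $B_t$ and $\hat B_t$ tend to zero geometrically.
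\end{proof}

\subsection{Computing the hints from the graph}

Fix $\epsilon>0$ with $\theta_1=(1-\epsilon)\theta>1$, and set aside each constraint independently with probability $\epsilon$. Let $G_1$ be the remaining graph. Call a variable leg {\it free} if it is not used in $G_1$. Let $\cal F$ consist of the data, of $G_1$, and of independent uniform numbers $\xi_i\in[0,1]$. Given $\cal F$, the free legs are matched uniformly, value by value, to the legs of the constraints set aside.

\begin{lemma}\label{lem:weak}
There are $\eta>0$ and $\cal F$-measurable labels $y^*\in\{0,1\}^N$ such that w.h.p.\ the following holds.
\begin{itemize}
\item[(a)] If $p_\alpha$ is the fraction of the free legs of value $\alpha$ whose variable has label $1$, then $p_1-p_0\ge\eta$.
\item[(b)] A polynomial algorithm finds two vectors, one of which differs from $y^*$ in $o(N)$ places.
\end{itemize}
\end{lemma}

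We use a distance matrix, as in \cite{Mas,SM}, but only to find a subspace of dimension $o(N)$ that carries part of the signal. The constraints set aside then locate the signal inside this subspace, by the following inequality.

\begin{theorem}[Mackey et al.\ {\cite[Cor.~10.3]{MJCFT}}]\label{thm:bern}
Let $(A_{jk})_{j,k\le n}$ be Hermitian $d\times d$ matrices with $\sum_{j,k}A_{jk}=0$ and $\|A_{jk}\|\le R$. Put $\varsigma^2=\frac1n\|\sum_{j,k}A_{jk}^2\|$. For a uniform permutation $\pi$ and $t\ge0$,
\[
\Pb\Big(\lambda_{\max}\Big(\sum_jA_{j\pi(j)}\Big)\ge t\Big)\le d\,\exp\Big(-\frac{t^2}{12\varsigma^2+4\sqrt2Rt}\Big).
\]
\end{theorem}

\begin{proof}[of Lemma \ref{lem:weak}]
Let $d_i$ be the number of free legs of $i$, and let $w_i=d_is_i$.

{\it The subspace.} Put $b=(1-\epsilon)\gamma(K-1)$, so that $b\lambda^2=\theta_1$, and $\ell=\lceil9\ln\ln N/\ln\theta_1\rceil$. Let $Y_{ij}=(b\lambda)^{-\ell}$ if the variables $i,j$ are at distance $2\ell$ in $G_1$, and $Y_{ij}=0$ otherwise. Replace by zero every row with more than $b^\ell\ln N$ non-zero entries. Each row then has squared norm at most $\theta_1^{-\ell}\ln N\le\ln^{-8}N$.

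Let $P$ be the orthogonal projector on the left singular vectors of $Y$ with singular value at least $1/\ln N$.\footnote{The cut-off can be moved into a spectral gap between $1/\ln N$ and $2/\ln N$, so polynomial numerical precision suffices.} Since $P\preceq(\ln N)^2YY^T$,
\be
P_{ii}\le\ln^{-6}N\quad\mbox{for all }i,\qquad \|(I-P)Ys\|\le\|s\|/\ln N=o(\sqrt N). \label{inc}
\ee

On the tree, let $Z_\ell$ be $(b\lambda)^{-\ell}$ times the sum of $s_j$ over the variables at depth $\ell$ reached through retained constraints. For $\ell\ge1$ this is a martingale. Its increments have variance $O(\theta_1^{-\ell})$, so it is bounded in $L^2$. Writing $l,d,w$ for the quantities at the root,
\[
\E[Z_\ell\,w]=\E[Z_1w]=\frac{K-1}b\,\E[d(l-d)]=\epsilon\lb .
\]
A row is replaced by zero with probability $O(1/\ln N)$, by Markov's inequality. This changes the last expectation by $o(1)$, by H\"older's inequality.

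Lemma~\ref{lem:local} now gives $\|Ys\|^2\le CN$ and $\langle Ys,w\rangle=(\epsilon\lb+o(1))N$ w.h.p. With (\ref{inc}) we obtain $\|Pw\|\ge\eta\sqrt N$. The unit vector $v^*=Pw/\|Pw\|$ is $\cal F$-measurable, and $\langle v^*,w\rangle\ge\eta\sqrt N$.

{\it Finding $v^*$.} Let $m$ be the number of constraints set aside. In each of them choose an ordered pair of distinct legs at random, and let $i_a,j_a$ be their variables. Put $X=\sum_ae_{i_a}e_{j_a}^T$. Sort these constraints into four classes by the values $(\alpha,\beta)$ of the two legs. For a non-empty class of size $m_{\alpha\beta}$, let $f_{\alpha\beta}=\sum e_{i_a}$ and $f'_{\alpha\beta}=\sum e_{j_a}$.

Given the two sets of variable legs used by a class, they are paired by a uniform permutation. Apply Theorem~\ref{thm:bern} to the Hermitian dilations of the matrices $Pe_{i_a}e_{j_{a'}}^TP$, minus their average over $a,a'$. By (\ref{inc}) and the bound on degrees, $R=O(\ln^{-6}N)$ and $\varsigma^2=O(\ln^{-5}N)$. Taking $t=1/\ln N$ we get w.h.p., in operator norm,
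\[
PXP=\sum_{\alpha,\beta}\frac{(Pf_{\alpha\beta})(Pf'_{\alpha\beta})^T}{m_{\alpha\beta}}+o(1).
\]

There are $n_\alpha=(\rho_\alpha+o(1))Km$ free legs of value $\alpha$, and $f_{\alpha\beta}$ comes from a uniform sample of them without replacement. Its mean is $(m_{\alpha\beta}/n_\alpha)d^\alpha$, where $d_i^\alpha=d_i\one[x_i=\alpha]$. Moreover $\E\|P(f_{\alpha\beta}-\E f_{\alpha\beta})\|^2\le m_{\alpha\beta}\max_iP_{ii}$. The same holds for $f'_{\alpha\beta}$, with $\beta$ in place of $\alpha$. Since $m_{\alpha\beta}/m=\rho_\alpha\rho_\beta[1+\lambda s(\alpha)s(\beta)]+o(1)$, we conclude that
\[
PXP=\frac{(Pd)(Pd)^T+\lambda\,(Pw)(Pw)^T}{K^2m}+o(1).
\]
The vector $d$ is known, so the first term can be subtracted. What remains is a rank-one matrix of norm at least $\eta$, plus $o(1)$. Its leading singular vector $v$ satisfies $\|v-v^*\|=o(1)$ for one of the two choices of sign.

{\it Rounding.} For a large constant $T$ let $y_i^*=\one[\xi_i<\frac12+\sqrt Nv_i^*/(2T)]$. The algorithm uses the same formula with $\pm v$. For the right sign the expected number of disagreements is at most $N\|v-v^*\|/(2T)$, which proves (b).

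Let $\tilde v_i$ be $\sqrt Nv_i^*$ truncated to $[-T,T]$. W.h.p., up to terms $o(N)$,
\[
Km\sqrt{\rho_0\rho_1}\,(p_1-p_0)=\sum_iw_i(y_i^*-\tfrac12)=\frac{\langle w,\tilde v\rangle}{2T}.
\]
At most $N/T^2$ coordinates are truncated. As $\sum_iw_i^4\le CN$, the sum of $w_i^2$ over them is at most $CN/T$. So $\langle w,\tilde v\rangle\ge(\eta-C/\sqrt T)N$, which proves (a) for large $T$.
\end{proof}

\begin{proof}[of Theorem \ref{thm:gen}]
Fix a depth $t$. For each variable $i$, take its neighborhood in the whole graph and give each variable $k$ at depth $t$ a hint as follows. Choose a random child constraint of $k$. If it was set aside, the hint is the label of a random child of that constraint. Otherwise the hint is $0$.

Suppose first that the labels $y^*$ are used, and condition on $\cal F$. For a uniform $i$, reveal the neighborhood down to the child constraints of depth $t$, with their patterns and marks. By Lemma~\ref{lem:local} the empirical law of these objects converges in probability to their law on the tree. Hence so does their conditional law given $\cal F$.

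This reveals the partners of a number of free legs that is bounded in probability. The remaining legs of the constraints set aside at the boundary are therefore attached to asymptotically independent, uniform free legs of the required values. Since $y^*$ is $\cal F$-measurable, the hints are asymptotically those of Lemma~\ref{lem:tree}, with
\[
\pi_\alpha=\epsilon\sum_\beta\mu(\sigma_2=\beta\mid\sigma_1=\alpha)\,p_\beta,\qquad|\pi_1-\pi_0|=\epsilon|\lambda|(p_1-p_0)\ge\eta .
\]
The same argument applies jointly to two independent roots. By Chebyshev's inequality, the fraction of errors of any fixed guessing rule is w.h.p.\ within $o(1)$ of its error probability on the tree.

By Lemma~\ref{lem:tree}, choose $t$ so that the optimal rule, which BP computes, errs with probability at most $\delta_0/3$ whenever $|\pi_1-\pi_0|\ge\eta/2$. The algorithm does not know $(\pi_0,\pi_1)$. But the law of the tree with hints is uniformly continuous in these parameters, in total variation. So on a fixed fine grid of parameters some point gives a rule with error at most $\delta_0/2$.

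Finally, replacing $y^*$ by the computed labels changes $o(N)$ labels. As neighborhoods of fixed depth have sizes bounded in probability, it changes $o(N)$ guesses. Trying both label vectors and all grid points gives a list of candidates, one of which is w.h.p.\ within $\delta_0N$ of $x$. Proposition~\ref{prop:clean} applies by (\ref{gam}).
\end{proof}

\section{A wide hybrid-hard phase}
\label{sec:low}

A {\it local rule} guesses $x_i$ from the neighborhood of $i$ of some depth independent of $N$. It may be randomized. We also give it the planted value of each variable independently with probability $1/2$. Any bounded number of BP iterations, started from random messages or from these values, is a local rule.

\begin{theorem}\label{thm:low}
Let $0<\delta<1$. For every large $K$ divisible by $8$ there is a symmetric, non-periodic locked problem with the following properties, for $\mu$ uniform on the allowed patterns. It satisfies (\ref{bal}), $\lambda<0$ and $l_l=\Theta(K)$. On the regular planted ensemble with $\theta\le(2-\delta)\ln K$, every local rule errs on an expected fraction at least $1/K$ of the variables as $N\to\infty$.
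\end{theorem}

The idea is to choose $A$ so that it looks like a smooth function as soon as the sum is slightly uncertain. We do this with the one-bit quantization scheme of G\"unt\"urk \cite{Gun}. In the proof, asymptotic notation refers to $K\to\infty$.

\begin{proof}
{\it Construction.} Let $g$ be a standard Gaussian variable, and put
\[
W(z)=\kappa+\tfrac12e^{-\omega z^2/2},\qquad D=-\frac{\E W''(g)}{\E W(g)}>0,\qquad J=\frac{\E[W'(g)^2/W(g)]}{\E W(g)}.
\]
As $\kappa\to0$ we have $D\to\omega/(1+\omega)$ and $J\to\omega^2/(1+\omega)$. Fix $\omega,\kappa\in(0,\frac14)$ with $J/D^2\le1+\delta/4$. Put $\zeta=\delta/8$, $m=\lceil6/\zeta\rceil$ and $w(k)=W(2k/\sqrt K)$.

Let $n_j=R^j$ for $1\le j\le m$, with $R$ even, and let $h_j=\prod_{i\ne j}n_i/(n_i-n_j)$. These are the Lagrange weights for evaluating at $0$ a polynomial of degree less than $m$. So $(1-z)^m$ divides $1-\sum_jh_jz^{n_j}$. As $R\to\infty$, $h_1\to1$ and the other $h_j$ tend to $0$. Fix $R$ with $\sum_j|h_j|\le1+2\kappa$.

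Set $e(k)=0$ unless $k$ is odd and positive. For $k=1,3,5,\dots$ define successively
\[
y(k)=w(k)+\sum_jh_je(k-n_j),\qquad a(k)=\one[y(k)>\tfrac12],\qquad e(k)=y(k)-a(k).
\]
Since $\kappa\le w\le1-\kappa$, induction gives $-\frac12\le y(k)\le\frac32$ and $|e(k)|\le\frac12$. Extend $a$ by $a(-k)=a(k)$, and by $a(k)=0$ for even $k$. Let
\[
A=\{K/2+k:\ a(k)=1,\ |k|\le K/4-3\}\cup\{K/4,\,3K/4\}.
\]
This set is symmetric and locked. It contains the odd numbers $K/2\pm1$ and the even number $K/4$, so it is not periodic.

{\it Smoothing.} Let $\nabla$ be the difference operator. For all integers $k$,
\[
[w(k)-a(k)]\,\one[k\mbox{ odd and positive}]=e(k)-\sum_jh_je(k-n_j).
\]
The right side is $\nabla^m$ of a bounded sequence, and so is its mirror image. Next, $w(k)\one[k\mbox{ odd}]=\frac12w(k)-\frac12(-1)^kw(k)$. The polynomials $(1-z)^m$ and $(1+z)^m$ are coprime, and $\nabla^mw=O(K^{-m/2})$. B\'ezout's identity, applied to the shift operator, shows that $(-1)^kw(k)$ is $\nabla^m$ of a bounded sequence up to $O(K^{-m/2})$. Altogether
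\[
a=w/2+\nabla^m\phi+O(K^{-m/2}),\qquad\phi=O(1).
\]

For $\frac18\le t\le\frac78$, the first difference of the law of ${\rm Bin}(n,t)$ has $\ell^1$ norm $O(n^{-1/2})$, by unimodality. Splitting the binomial into $m$ independent parts shows that its $m$-th difference has norm $O(n^{-m/2})$. Hence, uniformly in $k$, in such $t$, and in $n\ge K^\zeta/2$,
\be
\E\,a(k+{\rm Bin}(n,t))=\tfrac12\,\E\,w(k+{\rm Bin}(n,t))+O(K^{-3}). \label{smooth}
\ee

{\it The parameters.} Write $t=\frac12+v/(2\sqrt K)$. Recall that $f_A''(t)$ is $K(K-1)$ times the mean second difference of the indicator of $A$ under ${\rm Bin}(K-2,t)$. By (\ref{smooth}) and the central limit theorem, $f_A(t)\to\frac12\E W(v+g)$ locally uniformly in $v$, together with the second derivative in $v$. The limit has a unique, non-degenerate maximum at $v=0$, and $f_A$ is symmetric.

For large $|v|$ and $\frac18\le t\le\frac78$, (\ref{smooth}) bounds $f_A(t)$ by a number close to $\kappa/2$. For the other $t$ we have $f_A(t)=o(1)$. So $f_A$ is maximal at $\frac12$, which is (\ref{bal}). Finally $\lambda=f_A''(\frac12)/[4K(K-1)f_A(\frac12)]$, and therefore $K\lambda\to-D$. Thus $\lambda<0$, $l_l=\Theta(K)$ and $\theta=(D^2+o(1))(L-1)/K$.

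{\it The recursion.} Call $\sum\min(P_0,P_1)$ the {\it common mass} of two laws. Put $\epsilon=K^{\zeta-1}$. We show by induction on the depth that the two laws of the observations at and below a variable of the tree, given its value, have common mass at least $\epsilon$. At depth zero the common mass is $1/2$.

An observation with common mass at least $\epsilon$ can be simulated from one that erases the value with probability $\epsilon$ and reveals it otherwise. Simulation can only increase the common mass. So we may assume that the children of each constraint are observed in this way.

Consider one constraint with $n$ erased children and revealed sum $r_0$. Let $\nu$ be the law of the observation when the children are independent fair bits. Given the value $\alpha$ of the parent, its law is $P_\alpha=F_\alpha\nu$, with
\[
F_\alpha=\Pb\big(\alpha+r_0+{\rm Bin}(n,\tfrac12)\in A\big)/f_A(\tfrac12)=O(1).
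\]
Outside an event of probability $e^{-\Omega(K^\zeta)}$ we have $K^\zeta/2\le n\le2K^\zeta$ and $|r_0-K/2|\le K/8$. Put $z=(2r_0+n-K)/\sqrt K$, which is asymptotically standard Gaussian under $\nu$. Outside that event, (\ref{smooth}) gives uniformly
\[
F_\alpha=\frac{W(z)}{\E W(g)}+o(1),\qquad\Lambda:=\ln\frac{F_1}{F_0}=\frac2{\sqrt K}\Big(\frac{W'(z)}{W(z)}+o(1)\Big).
\]
The Bhattacharyya coefficient of the constraint therefore satisfies
\[
1-\hat B=\tfrac12\E_\nu\big(\sqrt{F_1}-\sqrt{F_0}\big)^2=\frac{J+o(1)}{2K}.
\]

Let $\E_*$ refer to the law $\sqrt{P_0P_1}/\hat B$. By the symmetry of $A$, $\E_*\Lambda=0$. Also $\E_*\Lambda^2=O(1/K)$, where on the excluded event we use $\Lambda^2\sqrt{P_0P_1}\le C(P_0+P_1)$. By Jensen's inequality, $L-1$ independent constraints have common mass
\[
\hat B^{L-1}\,\E_*e^{-|\Lambda_1+\dots+\Lambda_{L-1}|/2}\ge\exp\Big[-\frac\theta2\Big(\frac J{D^2}+o(1)\Big)-O(\sqrt\theta)\Big]\ge K^{-1+\delta/4-o(1)}\ge2\epsilon .
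\]
The possible disclosure of the variable itself halves this, which completes the induction.

The same bound holds at the root, with $L$ constraints. Every guess of the root therefore errs with probability at least $\epsilon/2>1/K$. Lemma~\ref{lem:local} transfers this to the graph.
\end{proof}

\section{Conclusions and perspectives}
\label{sec:con}

The spinodal point does not in general mark the end of the hard region of planted locked problems. Periodic problems become easy at degree $K$, which can be exponentially earlier. Benchmarks or one-way functions built on locked problems should therefore use $\lb<K$ or a non-periodic set $A$, and the latter requires $K\ge7$. In the other direction, local algorithms can fail up to a factor $(2-o(1))\ln K$ above the spinodal point, and beyond a factor $2\ln K+9$ the problem is always easy.

Three questions remain open. The first is whether some periodic problem is really hard for $\lb$ just below $K$. The second concerns $R$-in-$2R$ SAT on truncated Poissonian graphs, where $K-1<l_l<K$. Our results leave the window $l_l<\lb\le K$ undecided there, and \cite{RSZ} suggests that most of it is easy. The third is whether any polynomial algorithm solves the problems of Sec.~\ref{sec:low} at bounded $\theta$. They imply no linear equation, and Theorem~\ref{thm:low} excludes only local rules.

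\begin{thebibliography}{99}
\bibitem{BQ} A. Bogdanov and Y. Qiao, {\em On the security of Goldreich's one-way function}, Comput. Complexity, 21 (2012).
\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich, and M. Rolvien, {\em The rank of sparse random matrices}, Random Structures Algorithms, 62 (2023), pp.~68--130.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins, and L. Zdeborov\'a, {\em Information-theoretic thresholds from the cavity method}, Adv. Math., 333 (2018).
\bibitem{FPV} V. Feldman, W. Perkins, and S. Vempala, {\em Subsampled power iteration: a unified algorithm for block models and planted CSP's}, arXiv:1407.2774.
\bibitem{Gal} R. G. Gallager, {\em Low-Density Parity-Check Codes}, MIT Press, 1963.
\bibitem{Gun} C. S. G\"unt\"urk, {\em One-bit sigma-delta quantization with exponential accuracy}, Comm. Pure Appl. Math., 56 (2003).
\bibitem{Huang} J. Huang, {\em Invertibility of adjacency matrices for random $d$-regular graphs}, Duke Math. J., 170 (2021).
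\bibitem{JM} S. Janson and E. Mossel, {\em Robust reconstruction on trees is determined by the second eigenvalue}, Ann. Probab., 32 (2004).
\bibitem{LMR} S. Liu, S. Mohanty, and P. Raghavendra, {\em On statistical inference when fixed points of belief propagation are unstable}, arXiv:2101.10882.
\bibitem{MJCFT} L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell, and J. A. Tropp, {\em Matrix concentration inequalities via the method of exchangeable pairs}, Ann. Probab., 42 (2014); arXiv:1201.6002.
\bibitem{Mas} L. Massouli\'e, {\em Community detection thresholds and the weak Ramanujan property}, in Proc. STOC, 2014.
\bibitem{Mon} A. Montanari, {\em Estimating random variables from random sparse observations}, Eur. Trans. Telecomm., 19 (2008).
\bibitem{MNS} E. Mossel, J. Neeman, and A. Sly, {\em Belief propagation, robust reconstruction and optimal recovery of block models}, Ann. Appl. Probab., 26 (2016).
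\bibitem{Nis} T. Nishiyama, {\em A tight lower bound for the Hellinger distance with given means and variances}, preprint, 2020.
\bibitem{RSZ} F. Ricci-Tersenghi, G. Semerjian, and L. Zdeborov\'a, {\em Typology of phase transitions in Bayesian inference problems}, Phys. Rev. E, 99 (2019); arXiv:1806.11013.
\bibitem{RWZ} F. Ricci-Tersenghi, M. Weigt, and R. Zecchina, {\em Simplest random $K$-satisfiability problem}, Phys. Rev. E, 63 (2001).
\bibitem{RU} T. Richardson and R. Urbanke, {\em Modern Coding Theory}, Cambridge University Press, 2008.
\bibitem{Salez} J. Salez, {\em The interpolation method for random graphs with prescribed degrees}, Combin. Probab. Comput., 25 (2016).
\bibitem{SM} L. Stephan and L. Massouli\'e, {\em Robustness of spectral methods for community detection}, in Proc. COLT, 2019.
\bibitem{SZ} L. Stephan and Y. Zhu, {\em Sparse random hypergraphs: non-backtracking spectra and community detection}, in Proc. FOCS, 2022.
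\bibitem{Vid} M. Viderman, {\em Linear-time decoding of regular expander codes}, ACM Trans. Comput. Theory, 5 (2013).
\bibitem{VY} L. Villani and D. Yang, {\em Planted matchings in random hypergraphs}, arXiv:2612.05323.
\bibitem{ZK} L. Zdeborov\'a and F. Krzakala, {\em Quiet planting in the locked constraint satisfaction problems}, SIAM J. Discrete Math., 25 (2011); arXiv:0902.4185.
\bibitem{ZM} L. Zdeborov\'a and M. M\'ezard, {\em Constraint satisfaction problems with isolated solutions are hard}, J. Stat. Mech. (2008), P12004; arXiv:0810.1499.
\end{thebibliography}

\end{document}
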